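\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,natbib,amsmath,amssymb,amsthm,algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\Split}{split}
\DeclareMathOperator{\NW}{NW}
\allowdisplaybreaks

\title{Proportionality up to One Good for Subadditive Valuations:\\ Optimal Query Complexity and Pareto-Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andersen, Caragiannis, Ipsen, and S{\o}ltoft proved that $m$ indivisible goods can be divided among $n$ agents proportionally up to one good (PROP1) in polynomial time when valuations are non-negative and subadditive, even if they are not monotone. Their algorithm for such \emph{satiating} goods performs up to $nm$ iterations.

We determine how many value queries this task needs, remove the non-negativity assumption, and take up the questions on efficiency that they left open. We show the following:
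\begin{itemize}
\item For satiating subadditive goods, a deterministic algorithm finds a PROP1 allocation with connected bundles using $O(n\log m)$ queries. For $n\geq2$ and $m>8n$, this is optimal among deterministic algorithms, even for additive goods and without connectivity.
\item Connected PROP1 allocations exist for subadditive valuations of arbitrary sign, and $O(n\log n\log m)$ queries suffice to find one.
\item PROP1 and Pareto-optimality are compatible for satiating submodular goods, although achieving both takes exponentially many queries.
\item For satiating subadditive goods, the best approximation of PROP1 compatible with Pareto-optimality is exactly $n/(2n-1)$. The price of PROP1 for Nash welfare lies between $2$ and $4$.
\end{itemize}
\end{abstract}

\section{Introduction}

An agent who shares resources with $n-1$ others can reasonably claim a $1/n$ fraction of her value for all of them~\citep{S48}. When goods are indivisible, these claims cannot always be met. \citet{CFS17} therefore proposed PROP1, which asks that each agent be at most one good away from her claim.

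\citet{ACIS25} studied PROP1 for \emph{satiating goods}, where every bundle has non-negative value but an extra good may do harm. Their main algorithmic theorem says that a PROP1 allocation can be computed in polynomial time whenever such valuations are subadditive. Their algorithm transfers one good per iteration, and they bound the number of iterations by $nm$. They also proved that PROP1 is compatible with Pareto-optimality for monotone submodular valuations, and that it is not for XOS valuations.

A subadditive valuation may have exponential description, so an algorithm has to learn about it by asking questions. How many questions does PROP1 require? Does the theorem need non-negativity? And how much efficiency can be retained?

\paragraph{Our contribution.}
Our main result is that the deterministic query complexity of PROP1 for satiating subadditive goods is $\Theta(n\log m)$, for all $n\geq2$ and $m>8n$. The algorithm, given in Section~\ref{sec:upper}, works with any prescribed order of the goods and gives each agent an interval. The lower bound, given in Section~\ref{sec:lower}, holds for additive goods and unrestricted bundles. Thus subadditivity, non-monotonicity, and connectivity together cost only a constant factor.

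In Section~\ref{sec:signed}, we allow values of either sign and require subadditivity only for disjoint bundles. This class includes mixtures of goods and chores. We show that a connected PROP1 allocation still exists and can be found with a further factor of $\log n$ in the number of queries.

Section~\ref{sec:po} answers three of the four groups of open questions of \citet{ACIS25}. PROP1 is compatible with Pareto-optimality for satiating submodular goods. The two properties cannot be achieved efficiently, even for monotone submodular goods and even if PROP1 is only approximated. For subadditive goods, the best approximation of PROP1 compatible with Pareto-optimality is $n/(2n-1)$. The remaining question concerns the price of PROP1 for Nash welfare. We do not determine it exactly, but Section~\ref{sec:price} places it between $2$ and $4$.

\paragraph{Related work.}
The closest work on complexity is that of \citet{F25}, who counts the bits sent by agents with additive valuations. For a notion somewhat stronger than PROP1, he gives a deterministic protocol with $O(n\log n\log m)$ bits and a randomized one with $O(n\log m)$ bits. Our algorithm uses only one bit of each answer. For PROP1, it therefore attains his randomized bound deterministically, and for a much larger class of valuations. His lower bound of $\Omega(n\log(m/n))$ bits does not transfer directly to value queries, whose answers are real numbers. \citet{OPS21} study value queries for envy-freeness up to one good (EF1). With additive valuations and the weaker comparison queries, \citet{BLLST24} find a PROP1 allocation using $O(n^4\log m)$ queries, and \citet{YS26} use $O(n^2+n\log^3n\log m)$.

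Connected PROP1 allocations are known for additive goods~\citep{S19} and for additive mixtures of goods and chores~\citep{ACIW22}. Approximate envy-freeness and equitability without monotonicity are studied by \citet{BV25} and \citet{BLV25}.

Our algorithms follow the divide-and-conquer scheme of \citet{EP84}. The selection subroutine adapts the backtracking search of \citet{FRPU94}. It works in the model in which \citet{GGKLS91} find maxima and minima. Our lower bound combines a halving adversary in the style of \citet{OPS21} with a density argument in the style of \citet{EP11}.

Concerning efficiency, \citet{CKM19} established the fairness of maximum Nash welfare for additive goods. Unlike PROP1, EF1 is incompatible with Pareto-optimality already for monotone submodular goods~\citep{MS26,CN26}. The ratio $n/(2n-1)$ is known from the truncated proportional share of \citet{BEF22}. \citet{BS24} show that the price of EF1 for Nash welfare is $2$ for monotone subadditive goods. This gives no bound for PROP1, since EF1 does not imply PROP1 in that class~\citep{ACIS25}.

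\section{Preliminaries}\label{sec:prelim}

The agents are $[n]=\{1,\dots,n\}$ and the goods are $M=[m]$, with $m\geq1$. We put $[0]=\emptyset$ and, for integers $a$ and $b$, we write $(a,b]=\{g\in M:a<g\leq b\}$. We abbreviate $S\cup\{g\}$ to $S+g$ and $S\setminus\{g\}$ to $S-g$. Logarithms are to base $2$.

Agent $i$ has a valuation $v_i:2^M\to\mathbb R$ with $v_i(\emptyset)=0$. Her \emph{threshold} is $\tau_i=v_i(M)/n$, and her marginal values are $v_i(g|S)=v_i(S+g)-v_i(S)$. A \emph{value query} names an agent $i$ and a bundle $S$ and returns $v_i(S)$.

As in the formal definitions of \citet{ACIS25}, goods are \emph{satiating subadditive} if each $v_i$ is non-negative and
\begin{equation}\label{eq:sub}
v_i(S\cup T)\leq v_i(S)+v_i(T)
\end{equation}
for all $S,T\subseteq M$. They are \emph{satiating submodular} if each $v_i$ is non-negative and $v_i(g|S)\geq v_i(g|T)$ whenever $S\subseteq T$ and $g\notin T$. A valuation is \emph{XOS} if it is a maximum of non-negative additive functions. Both of these classes are satiating subadditive. We call a valuation \emph{signed subadditive} if it takes arbitrary real values and satisfies~\eqref{eq:sub} for disjoint $S$ and $T$.

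An \emph{allocation} $A=(A_1,\dots,A_n)$ is a partition of all of $M$. It is \emph{connected} if each bundle is a possibly empty interval. A bundle $S$ is \emph{$\alpha$-PROP1} for agent $i$ if $v_i(S)\geq\alpha\tau_i$, or $v_i(S+g)\geq\alpha\tau_i$ for some good $g$. An allocation is $\alpha$-PROP1 if each bundle is $\alpha$-PROP1 for its owner, and we omit $\alpha$ when it equals $1$. For valuations that take negative values, we follow \citet{ACIW22} and also accept $v_i(S-g)\geq\tau_i$. This is necessary already for two agents and one chore.

An allocation is \emph{Pareto-optimal} if no other allocation is at least as good for all agents and better for one. Its \emph{Nash welfare} is $\NW(A)=(\prod_i v_i(A_i))^{1/n}$. A \emph{maximum Nash welfare} allocation first maximizes the number of agents with positive value and then the product of their values. Every such allocation is Pareto-optimal.

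In Sections~\ref{sec:po} and~\ref{sec:price}, we handle non-monotonicity through the function
\[
u_i(S)=\min\{v_i(T):S\subseteq T\subseteq M\},
\]
which is the value that $S$ secures whatever is added to it.

\begin{claim}\label{claim:u}
For satiating subadditive goods, $u_i$ is monotone and subadditive, $0\leq u_i\leq v_i$, and $u_i(M)=v_i(M)$. If $u_i(\{g\})\geq\alpha\tau_i$ for some good $g$, then every bundle is $\alpha$-PROP1 for agent $i$.
\end{claim}

\begin{proof}
If $S'\supseteq S$ and $T'\supseteq T$ attain the minima for $S$ and $T$, then
\[
u_i(S\cup T)\leq v_i(S'\cup T')\leq v_i(S')+v_i(T')=u_i(S)+u_i(T).
\]
The last assertion holds because $v_i(S+g)\geq u_i(\{g\})$ for every $S$. The others are immediate.
\end{proof}

\section{Computing PROP1 allocations with $O(n\log m)$ queries}\label{sec:upper}

We begin with the algorithmic half of our main result.

\begin{theorem}\label{thm:upper}
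There is a deterministic polynomial-time algorithm that computes a connected PROP1 allocation of satiating subadditive goods using $O(n\log m)$ value queries.
\end{theorem}

In the protocol of \citet{EP84}, every agent marks a halfway point, and the agents are split at the median mark. Locating all marks by binary search would cost $O(n\log m)$ queries on each of the $\lceil\log n\rceil$ levels of the recursion. We save the factor $\log n$ by finding the median without locating the other marks. The next lemma provides the tool.

\begin{lemma}\label{lem:select}
Let $m\geq2$, let $y_1,\dots,y_k\in[m]$ be unknown, and let $r\in[k]$. A deterministic polynomial-time procedure asks $O(k+\log m\cdot\log(2k))$ questions of the form ``is $y_i\leq x$?'' and returns an integer $y$ and a set $L\subseteq[k]$ of size $r$ such that $y_i\leq y$ for $i\in L$ and $y_i\geq y$ for $i\notin L$.
\end{lemma}

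\begin{proof}
Let $\ell=\lceil\log m\rceil$. Call an integer $x$ \emph{central} if more than $k/8$ of the numbers are at most $x$ and more than $k/8$ are at least $x$. With $d=\lfloor k/8\rfloor$, the central integers form the interval $C$ from the $(d+1)$-th smallest number to the $(d+1)$-th largest. Hence $\emptyset\neq C\subseteq[m]$, and at most $2d\leq k/4$ of the numbers lie outside $C$. We first find a central integer with $O(k+\ell)$ questions.

Consider the binary tree with root $(0,m]$ in which a node $(a,b]$ with $b-a\geq2$ has children $(a,c]$ and $(c,b]$, where $c=\lfloor(a+b)/2\rfloor$. Its leaves are the singletons and its depth is at most $\ell$. Starting at the root, we walk for $T=k\lceil4\ell/k\rceil$ steps, so that $4\ell\leq T\leq4\ell+k$. The steps use the indices $1,\dots,k$ cyclically. In a step at node $(a,b]$ with index $i$, we \emph{record} the three integers $a$, $\lfloor(a+b)/2\rfloor$, and $b$, and ask whether $y_i$ is at most each of them. We then move one edge towards the leaf $\{y_i\}$, or stay if we are already there. The three answers determine this move.

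Fix $y^*\in C$. Call a step \emph{regular} if $y_i\in C$ and none of the three recorded integers is in $C$. In a regular step, $y_i$ and $y^*$ give the same three answers. Also, the current node is not $\{y^*\}$, because $b\notin C$. So the distance to the leaf $\{y^*\}$ drops by one. Any other step raises this distance by at most one. The distance starts at no more than $\ell$ and is never negative, so there are at most $(T+\ell)/2\leq5T/8$ regular steps. All indices are used equally often, so at most $T/4$ steps have $y_i\notin C$. Therefore at least $T/8$ steps record a central integer.

Sort the $3T$ recorded integers, keeping repetitions. The central ones occupy at least $\lceil T/8\rceil$ consecutive positions. Thus one of the at most $24$ entries whose position is a multiple of $\lceil T/8\rceil$ is central. We test each such entry $x$ by asking whether $y_i\leq x-1$ and whether $y_i\leq x$, for all $i$. This finds a central integer with $O(k+\ell)$ questions in all.

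The test also tells us which numbers are smaller than, equal to, and larger than the central integer. Either that integer is the $r$-th smallest number, or we continue with the smaller or the larger numbers and the appropriately adjusted rank. Fewer than $7k/8$ numbers survive. After $O(\log(2k))$ rounds and $O(k+\ell\log(2k))$ questions, we know the $r$-th smallest number $y$. Another $2k$ questions compare all numbers with $y$. We let $L$ consist of the indices with $y_i<y$ and enough of those with $y_i=y$.
\end{proof}

Two difficulties remain. Without monotonicity, an agent has no well-defined mark. Moreover, enlarging an interval that she likes may ruin it. We deal with the first by letting the questions themselves determine the marks. For the second, we certify the value of a bundle using only values of prefixes. Such a certificate remains valid when the bundle is extended to the left.

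\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $m\leq n$, subadditivity gives every agent $i$ a good of value at least $v_i(M)/m\geq\tau_i$. Giving $M$ to one agent is then PROP1, and no query is needed. So let $m>n$. We query all values $v_i(M)$. If all are zero, we give $M$ to any agent. Otherwise, the agents with $v_i(M)=0$ receive the empty bundle and are removed, which only raises the thresholds of the others. We may thus assume that $\tau_i>0$ for all $i$. Define
\[
F_i(x)=v_i([x])/\tau_i\qquad(x=0,\dots,m).
\]
Then $F_i(0)=0$ and $F_i(m)=n$, but $F_i$ need not be monotone.

The algorithm keeps two integers for each agent $i$, initially $p_i=0$ and $q_i=m$. It calls $\Split([n],0,n)$, shown in Algorithm~\ref{alg:split}, to arrange the agents in positions $1,\dots,n$.

\begin{algorithm}[ht]
\caption{The procedure $\Split(N,s,t)$}\label{alg:split}
\begin{algorithmic}[1]
\REQUIRE A set $N$ of $t-s$ agents satisfying~\eqref{eq:inv}
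\ENSURE An assignment of the agents in $N$ to positions $s+1,\dots,t$
\IF{$|N|=1$}
\STATE assign position $t$ to the agent in $N$
\ELSE
\STATE $h\gets\lfloor(s+t)/2\rfloor$
\STATE $a_i\gets p_i$ and $b_i\gets q_i$ for all $i\in N$
\STATE $(y,L)\gets$ the output of the procedure of Lemma~\ref{lem:select} on index set $N$ with $r=h-s$\label{line:select}
\STATE $q_i\gets b_i$ for all $i\in L$; \ $p_i\gets a_i$ for all $i\in N\setminus L$\label{line:update}
\STATE $\Split(L,s,h)$; \ $\Split(N\setminus L,h,t)$
\ENDIF
\end{algorithmic}
\end{algorithm}

No numbers $y_i$ are fixed in advance in line~\ref{line:select}. Instead, we answer the question ``is $y_i\leq x$?'' as follows.
\begin{itemize}
\item If $x\leq a_i$, we answer no. If $x\geq b_i$, we answer yes.
\item Otherwise we query $v_i([x])$. If $F_i(x)\geq h$, we set $b_i\gets x$ and answer yes. If not, we set $a_i\gets x$ and answer no.
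\end{itemize}
The invariant at the start of a call $\Split(N,s,t)$ is
\begin{equation}\label{eq:inv}
p_i<q_i,\qquad F_i(p_i)\leq s,\qquad F_i(q_i)\geq t\qquad\text{for all }i\in N.
\end{equation}
It clearly holds for the first call.

\begin{lemma}\label{lem:split}
Suppose that~\eqref{eq:inv} holds for a call with $|N|\geq2$. Then line~\ref{line:select} terminates within the bound of Lemma~\ref{lem:select}, and~\eqref{eq:inv} holds for both recursive calls. Moreover, from line~\ref{line:update} until the end of the algorithm, $q_i-1\leq p_j$ for all $i\in L$ and $j\in N\setminus L$.
\end{lemma}

\begin{proof}
Since $s<h<t$, the conditions $a_i<b_i$ and $F_i(a_i)<h\leq F_i(b_i)$ hold at the start of line~\ref{line:select}. The answering rule preserves them. This gives~\eqref{eq:inv} for both recursive calls.

The intervals $(a_i,b_i]$ are non-empty and only shrink. At any time, all answers given so far are correct for \emph{every} choice of $y_i\in(a_i,b_i]$, $i\in N$. Every initial part of the run is therefore part of a run on an actual input, so the bound of Lemma~\ref{lem:select} applies. For the same reason, the output is correct for every choice from the final intervals. Choosing $y_i=b_i$ for $i\in L$ and $y_j=a_j+1$ for $j\notin L$ gives $b_i\leq y\leq a_j+1$. Hence $q_i-1\leq p_j$ after line~\ref{line:update}. Later steps never increase $q_i$ or decrease $p_j$.
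\end{proof}

When all calls have ended, rename the agents by their positions. Then
\[
p_j<q_j,\qquad F_j(p_j)\leq j-1,\qquad F_j(q_j)\geq j\qquad\text{for all }j\in[n].
\]
Agents $j$ and $j+1$ were separated in some call, so $q_j-1\leq p_{j+1}$. Agent $n$ never belonged to a set $L$, so $q_n=m$. Put $c_0=0$, $c_j=q_j-1$ for $0<j<n$, and $c_n=m$. Since $c_{j-1}\leq p_j\leq c_j$, the bundles $A_j=(c_{j-1},c_j]$ form a connected allocation. The algorithm returns it.

To verify PROP1, let $B_j=(c_{j-1},q_j]$. This is $A_j$ together with the good $q_j$ if $j<n$, and it is $A_n$ if $j=n$. Since $c_{j-1}\leq p_j<q_j$, we have $[q_j]=[p_j]\cup B_j$. By~\eqref{eq:sub},
\[
v_j(B_j)\geq v_j([q_j])-v_j([p_j])\geq j\tau_j-(j-1)\tau_j=\tau_j.
\]

It remains to count the queries. Let $D=\lceil\log n\rceil$. At depth $d$ of the recursion there are at most $2^d$ calls. Their sets of agents are disjoint and have size at most $2^{D-d}$. Each question costs at most one query, so the total is
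\[
n+O\left(\sum_{d=0}^{D-1}\Bigl(n+2^d(D-d+1)\log m\Bigr)\right)=O(n\log n+n\log m)=O(n\log m).
\]
Here we used $\sum_{d<D}2^d(D-d+1)\leq2^D\sum_{e\geq1}(e+1)2^{-e}\leq6n$ and $m>n$. All steps take polynomial time.
\end{proof}

The algorithm only needs to know whether $v_i(M)>0$ and whether $F_i(x)\geq h$. It is therefore also a deterministic protocol in which the agents send $O(n\log m)$ bits in total.

\section{Can fewer queries suffice?}\label{sec:lower}

Theorem~\ref{thm:upper} cannot be improved by more than a constant factor, even if we give up connectivity and consider only additive goods.

\begin{theorem}\label{thm:lower}
Let $n\geq2$ and $m>8n$. Every deterministic algorithm that computes a PROP1 allocation for all non-negative additive valuations makes $\Omega(n\log m)$ value queries in the worst case.
\end{theorem}

\begin{proof}
Fix such an algorithm. We use one adversary for each term of $\log m=\log(m/n)+\log n$.

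\begin{lemma}\label{lem:lb1}
On some instance, the algorithm makes at least $\lfloor n/2\rfloor\log\frac{m}{2n+2}$ queries.
\end{lemma}

\begin{proof}
Group the agents into pairs, and give a leftover agent the zero valuation. Both agents of a pair will have the valuation $S\mapsto|S\cap K|$, for a set $K$ of $n+1$ goods that depends on the pair. For each pair, the adversary keeps a set $H$, initially $M$, such that every $K\subseteq H$ of size $n+1$ is consistent with its answers.

When an agent of the pair is asked about $S$, the adversary replaces $H$ by the larger of $H\cap S$ and $H\setminus S$. It answers $n+1$ in the first case and $0$ in the second. When $|H|$ first drops below $2n+2$, it is still at least $n+1$. The adversary then fixes $K\subseteq H$ and answers truthfully afterwards.

Suppose that a pair has received fewer than $\log\frac m{2n+2}$ queries when the algorithm stops. Then $|H|\geq2n+2$, so the bundle of one of the two agents misses $n+1$ goods of $H$. Let these goods be $K$. Even with an extra good, this agent has value at most $1<(n+1)/n$, contradicting correctness.
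\end{proof}

\begin{lemma}\label{lem:lb2}
If $n\geq256$, then on some instance the algorithm makes at least $\frac n8\log n$ queries.
\end{lemma}

\begin{proof}
Let $\eta=4/\log n$, so that $n^\eta=16$. For each agent, the adversary keeps a partition of $M$ into non-empty \emph{cells}, each with a \emph{mass}. Initially, $M$ is the only cell and has mass $m$. When the agent is asked about $S$, every cell $P$ that meets both $S$ and its complement is split into $P\cap S$ and $P\setminus S$. A part of size $\lambda|P|$ receives the fraction
\[
\frac{\lambda^{1+\eta}}{\lambda^{1+\eta}+(1-\lambda)^{1+\eta}}
\]
of the mass of $P$. The answer is the total mass of the cells inside $S$. Every non-negative additive valuation under which each current cell is worth its mass is consistent with all answers so far.

The \emph{density} of a cell is its mass divided by its size. By convexity, the denominator above is at least $2^{-\eta}$. Passing to a part of size $\lambda|P|$ thus multiplies the density by at most $(2\lambda)^\eta$. By induction, after $t$ queries to the agent, each of her cells $P$ has density at most
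\begin{equation}\label{eq:density}
\bigl(2^t|P|/m\bigr)^\eta.
\end{equation}

Let $A$ be the output. At least $n/2$ agents have $|A_i|\leq2m/n$. It suffices to show that each of them received more than $\frac14\log n$ queries. Suppose that such an agent $i$ did not. By~\eqref{eq:density}, all her cells have density at most $n^{\eta/4}=2$. We define a consistent valuation cell by cell.

If more than half of a cell $P$ lies in $A_i$, we spread its mass uniformly over $P$. In this case $|P|<4m/n$, so by~\eqref{eq:density} and $n\geq256$, each good of $P$ has value at most
\[
(4n^{-3/4})^\eta\leq n^{-\eta/2}=1/4.
\]
For every other cell $P$, we spread the mass uniformly over $P\setminus A_i$. Each of these goods has value at most $4$, and the goods in $P\cap A_i$ have value $0$.

Hence $v_i(A_i)\leq|A_i|/4\leq m/(2n)$. Since $m>8n$, for every good $g$ we get
\[
v_i(A_i+g)\leq\frac m{2n}+4<\frac mn=\tau_i,
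\]
contradicting correctness.
\end{proof}

Since $m/n>8$, we have $\log\frac m{2n+2}\geq\log\frac m{3n}\geq\frac13\log\frac mn$. So Lemma~\ref{lem:lb1} gives $\Omega(n\log(m/n))$ queries. If $n<256$, then $\log n<3\log(m/n)$ and this is already $\Omega(n\log m)$. Otherwise, the larger of the bounds in the two lemmas is $\Omega(n\log m)$.
\end{proof}

\section{Is non-negativity needed?}\label{sec:signed}

The proof of Theorem~\ref{thm:upper} applies~\eqref{eq:sub} to overlapping sets, which is not allowed for signed valuations. We can avoid this by making all agents of a recursive call share the same interval.

\begin{theorem}\label{thm:signed}
Every instance with signed subadditive valuations has a connected PROP1 allocation. For $n,m\geq2$, one can be computed deterministically in polynomial time with $O(n\log n\log m)$ value queries.
\end{theorem}

\begin{proof}
If some threshold is positive, set $\sigma=1$ and let $N_0$ be the set of agents with positive thresholds. The other agents receive the empty bundle, which meets their thresholds. If no threshold is positive, set $\sigma=-1$ and $N_0=[n]$.

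For $\emptyset\neq N\subseteq N_0$ and $0\leq p\leq q\leq m$, call the triple $(N,p,q)$ \emph{valid} if every $i\in N$ satisfies
\begin{equation}\label{eq:valid}
v_i((p,q'])\geq|N|\,\tau_i\quad\text{for some }q'\in\{q,q+\sigma\}.
\end{equation}
The triple $(N_0,0,m)$ is valid. If $(\{i\},p,q)$ is valid, then $(p,q]$ is PROP1 for agent $i$. (A removal is used only when $\tau_i\leq0$, so it is never needed for a non-negative valuation.) It therefore suffices to split a valid triple with $k=|N|\geq2$ into valid triples $(L,p,c)$ and $(N\setminus L,c,q)$, where $|L|=r:=\lfloor k/2\rfloor$. Define
\[
U(x)=\{i\in N:v_i((p,x])\geq r\tau_i\}.
\]

If $\sigma=-1$ and $|U(q)|\geq r$, take $c=q$ and let $L$ be any $r$ agents of $U(q)$. Both triples are valid, the second because no threshold is positive. In all other cases, we find an integer $c$ with $p\leq c\leq q$ and
\begin{equation}\label{eq:cross}
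|U(c)|<r\leq|U(c)\cup U(c+\sigma)|,
\end{equation}
as follows.
\begin{itemize}
\item If $\sigma=1$ and $|U(q)|<r$, take $c=q$. Validity gives $U(q)\cup U(q+1)=N$.
\item If $\sigma=1$ and $|U(q)|\geq r$, note that $U(p)=\emptyset$. Bisection finds $c$ with $|U(c)|<r\leq|U(c+1)|$.
\item If $\sigma=-1$ and $|U(q)|<r$, note that $U(p)=N$. Bisection finds $c$ with $|U(c)|<r\leq|U(c-1)|$.
\end{itemize}
Bisection needs no monotonicity here. It just keeps one endpoint with $|U|<r$ and one with $|U|\geq r$.

By~\eqref{eq:cross}, there is a set $L$ of size $r$ with $U(c)\subseteq L\subseteq U(c)\cup U(c+\sigma)$. The second inclusion makes $(L,p,c)$ valid. Now let $i\in N\setminus L$, and take $q'$ from~\eqref{eq:valid}. If $c\leq q'$, then $(p,q']$ is the disjoint union of $(p,c]$ and $(c,q']$. Since $i\notin U(c)$,
\[
v_i((c,q'])\geq v_i((p,q'])-v_i((p,c])>(k-r)\tau_i.
\]
If $c>q'$, then $\sigma=-1$ and $c=q$, so $v_i((c,q])=0\geq(k-r)\tau_i$. Hence $(N\setminus L,c,q)$ is valid.

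A split evaluates $U$ at $O(\log m)$ points, using $k$ queries each time. Each of the at most $\lceil\log n\rceil$ levels of the recursion thus uses $O(n\log m)$ queries.
\end{proof}

\section{How much of PROP1 is compatible with Pareto-optimality?}\label{sec:po}

We return to non-negative valuations. \citet{ACIS25} asked whether PROP1 and Pareto-optimality are compatible for satiating submodular goods. They are. We follow their exchange argument for the monotone case, which builds on \citet{CKM19}, but apply it only to goods of positive marginal value.

\begin{theorem}\label{thm:mnw}
For satiating submodular goods, every maximum Nash welfare allocation is PROP1. In particular, an allocation that is both PROP1 and Pareto-optimal exists.
\end{theorem}

\begin{proof}
Let $A$ be a maximum Nash welfare allocation and fix an agent $i$. Let $V$ be the largest of $v_i(A_i)$ and the values $v_i(A_i+g)$, $g\in M$. For $j\neq i$, let $T_j=\{g\in A_j:v_i(g|A_i)>0\}$. We will show that
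\begin{equation}\label{eq:mnw}
\sum_{g\in T_j}v_i(g|A_i)\leq V.
\end{equation}
Submodularity then gives $v_i(M)\leq v_i(A_i)+\sum_{j\neq i}\sum_{g\in T_j}v_i(g|A_i)\leq nV$, as required.

Assume that $T_j\neq\emptyset$. Then $v_j(A_j)>0$, since otherwise moving a good of $T_j$ to agent $i$ would be a Pareto improvement. Every $g\in T_j$ satisfies
\[
v_i(A_i+g)\,v_j(A_j-g)\leq v_i(A_i)\,v_j(A_j).
\]
Indeed, if this failed, both agents would have positive value after $g$ is moved to $i$. The move would increase the number of agents with positive value if $v_i(A_i)=0$, and the product of the positive values otherwise. Dividing by $v_i(A_i+g)\,v_j(A_j)>0$ and subtracting both sides from $1$, we obtain
\[
\frac{v_i(g|A_i)}{V}\leq\frac{v_i(g|A_i)}{v_i(A_i+g)}\leq\frac{v_j(g|A_j-g)}{v_j(A_j)}.
\]
Now add the goods of $T_j$ one at a time to $A_j\setminus T_j$. By submodularity and non-negativity,
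\[
\sum_{g\in T_j}v_j(g|A_j-g)\leq v_j(A_j)-v_j(A_j\setminus T_j)\leq v_j(A_j).
\]
The last two displays imply~\eqref{eq:mnw}.
\end{proof}

Beyond submodularity, some approximation is unavoidable~\citep{ACIS25}. The next theorem gives the exact ratio for every number of agents.

\begin{theorem}\label{thm:alpha}
Every instance with satiating subadditive goods has a Pareto-optimal $\frac n{2n-1}$-PROP1 allocation. For every $n\geq2$, no larger ratio can be guaranteed, even for identical XOS valuations.
\end{theorem}

\begin{proof}
Let $t_i=v_i(M)/(2n-1)$, and let $N$ be the set of agents with $u_i(\{g\})<t_i$ for all $g$. By Claim~\ref{claim:u}, every bundle is $\frac n{2n-1}$-PROP1 for the agents outside $N$. It suffices to find an allocation that gives value at least $t_i$ to every $i\in N$, because Pareto improvements preserve this property.

Assume that $N\neq\emptyset$. We use bag filling. While at least two agents of $N$ are unserved, put unallocated goods one by one into a new bag $B$ until $u_i(B)\geq t_i$ for some unserved $i\in N$, and give $B$ to that agent. The last agent takes all remaining goods.

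For every unserved agent $j\in N$, both the last good of a bag and the rest of the bag have $u_j$-value less than $t_j$. Hence $u_j(B)<2t_j$. After $k\leq n-1$ bags, the remaining goods therefore have $u_j$-value at least $(2n-1-2k)t_j\geq t_j$. So every bag can be completed, and the last agent is satisfied as well. Since $v_i\geq u_i$, the first statement follows.

For the second, take a set $G$ of $2n-1$ goods and one further good $d$. Every agent values a non-empty bundle $S$ at $\max\{1,|S\cap G|\}$. This valuation is the maximum of the additive functions $|S\cap G|$ and $|S\cap\{d\}|$, so it is XOS.

Suppose that every agent holds a good of $G$. Then $d$ adds nothing to its owner's value, and some agent $i$ holds exactly one good of $G$. Giving $d$ to $i$ and her good of $G$ to another agent is a Pareto improvement. Thus, in every Pareto-optimal allocation, some agent holds no good of $G$. With one extra good her value is at most $1$, whereas her threshold is $(2n-1)/n$.
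\end{proof}

Neither of the last two theorems has an efficient counterpart, because Pareto-optimality alone is already hard. The proof uses a standard hidden-set construction, similar to those of \citet{PR20}.

\begin{theorem}\label{thm:hard}
For two agents with identical monotone submodular valuations and even $m\geq4$, an algorithm that finds a Pareto-optimal allocation with probability at least $1/2$ needs at least $\frac14\binom m{m/2}-1$ value queries in the worst case.
\end{theorem}

\begin{proof}
Let $r=m/2$, and choose $\{H,M\setminus H\}$ uniformly among the $K=\frac12\binom mr$ partitions into two halves. Let $v(S)=\min\{|S|,r\}$, except that $v(S)=r-\frac12$ if $|S|=r$ and $S\notin\{H,M\setminus H\}$. A marginal value $v(g|S)$ with $g\notin S$ equals $1$ if $|S|\leq r-2$, lies in $\{\frac12,1\}$ if $|S|=r-1$, lies in $\{0,\frac12\}$ if $|S|=r$, and equals $0$ otherwise. So $v$ is monotone and submodular.

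Only the hidden partition gives both agents the maximum value $r$, so no other partition is Pareto-optimal. Fix the random bits of the algorithm. Until $H$ or its complement is queried, the answers do not depend on the hidden partition. With $Q$ queries and one output, the algorithm thus succeeds on at most $Q+1$ of the $K$ partitions. Hence $Q+1\geq K/2$.
\end{proof}

\section{How much Nash welfare does PROP1 cost?}\label{sec:price}

We finally show that exact PROP1 costs only a constant factor in Nash welfare.

\begin{theorem}\label{thm:price}
For satiating subadditive goods and every allocation $X$, there is a PROP1 allocation $A$ with $\NW(A)\geq\NW(X)/4$.
\end{theorem}

The proof uses the minimal envied sets of \citet{CKMS21}. As in \citet{BS24}, these sets are at first confined to the bundles of $X$. What we add is to measure envy by scores that enforce PROP1 and prepare one agent to absorb all leftover goods.

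\begin{proof}
If $X$ is PROP1, we are done. Otherwise, let $z$ be an agent for whom $X_z$ is not PROP1. Then $0\leq v_z(X_z)<\tau_z$, and $u_z(\{g\})<\tau_z$ for all $g$ by Claim~\ref{claim:u}. Call an agent $i\neq z$ \emph{safe} if $u_i(\{g\})\geq\tau_i$ for some $g$, and \emph{ordinary} otherwise. Ordinary agents have positive thresholds. Define the \emph{score} $w_i(S)$ as follows.
\begin{itemize}
\item If $i$ is safe, then $w_i(S)=v_i(S)$.
\item If $i$ is ordinary, then $w_i(S)=v_i(S)$ when $S$ is PROP1 for $i$ and $v_i(S)\geq\tau_i/2$. Otherwise $w_i(S)=0$.
\item For agent $z$, we set $w_z(S)=1$ when $u_z(S)\geq\tau_z$, and $w_z(S)=0$ otherwise.
\end{itemize}

We maintain disjoint bundles $P_1,\dots,P_n$, and say that $i$ \emph{envies} $S$ if $w_i(S)>w_i(P_i)$. Initially, $P_i$ is a singleton in $X_i$ of highest score, or is empty if no singleton in $X_i$ has positive score. A \emph{move} takes a set $S$ of unallocated goods that is envied by someone while none of its proper subsets is envied by anyone. It gives $S$ to an agent who envies it, choosing $z$ if possible. That agent's old bundle becomes unallocated.

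In the first phase, we make moves with $S$ inside a single bundle of $X$, as long as this is possible. In the second phase, we make arbitrary moves, as long as this is possible. Each move raises one score and leaves the others unchanged, so both phases end. The following properties hold initially and are preserved by moves.
\begin{enumerate}
\item[(a)] Nobody envies a proper subset of any $P_j$.
\item[(b)] An agent with score zero holds the empty bundle.
\item[(c)] While $z$ has score zero, $u_z(P_j)<\tau_z$ for all $j$.
\end{enumerate}
Let $R$ be the set of unallocated goods at the end. Nobody envies $R$.

\begin{lemma}\label{lem:positive}
At the end of the second phase, $z$ and all ordinary agents have positive scores.
\end{lemma}

\begin{proof}
Suppose that one of these agents, $i$, has score zero. We claim that $u_i(P_j)<\tau_i$ for all $j$. For $i=z$, this is (c). For ordinary $i$ and $|P_j|\leq1$, it holds by definition. So let $i$ be ordinary, let $g,g'\in P_j$ be distinct, and suppose that $v_i(P_j)\geq\tau_i$. Then $P_j-g$ and $P_j-g'$ are PROP1 for $i$. By (a) both have score zero, so both have value less than $\tau_i/2$. Their union is $P_j$, contradicting~\eqref{eq:sub}. Thus $u_i(P_j)\leq v_i(P_j)<\tau_i$, as claimed.

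By (b), $P_i$ is empty. Claim~\ref{claim:u} now gives $v_i(R)\geq u_i(R)\geq n\tau_i-(n-1)\tau_i=\tau_i$. So $i$ envies $R$, a contradiction.
\end{proof}

Let $A_z=P_z\cup R$ and $A_i=P_i$ for $i\neq z$. By Lemma~\ref{lem:positive},
\begin{equation}\label{eq:z}
v_z(A_z)\geq u_z(P_z)\geq\tau_z>v_z(X_z).
\end{equation}
Ordinary agents hold PROP1 bundles by the same lemma, and safe agents do by Claim~\ref{claim:u}. Hence $A$ is PROP1.

To bound the Nash welfare, fix $i\neq z$ and let $f=v_i(A_i)=w_i(A_i)$. If $i$ is ordinary, then $f\geq\tau_i/2$. Every set $S$ with $w_i(S)\leq f$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $v_i(S)\leq f$;
\item[(ii)] $v_i(S)<2f$, and $v_i(S+g)<2f$ for all $g$.
\end{enumerate}
Indeed, if $S$ is PROP1 for $i$, then (i) follows from the definition of the score. If not, then $i$ is ordinary, and (ii) follows from $\tau_i\leq2f$.

At the end of the first phase, $X_i$ consists of an unallocated part and some number $k_i$ of non-empty held bundles. We claim that each of these $k_i+1$ parts has value at most $2f$ for agent $i$. Since scores never decrease, the unallocated part and all singletons of $X_i$ have score at most $f$, and hence value at most $2f$. If a held bundle $S$ contains distinct goods $g$ and $g'$, then $S-g$ and $S-g'$ have score at most $f$ by (a). If either satisfies (ii), then $v_i(S)<2f$. If both satisfy (i), then $v_i(S)\leq2f$ by~\eqref{eq:sub}. Therefore
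\[
v_i(X_i)\leq2(k_i+1)\,v_i(A_i).
\]
By~\eqref{eq:z}, this also holds for $z$, with $k_z$ defined in the same way. Since $\sum_ik_i\leq n$, the inequality of arithmetic and geometric means gives
\[
\NW(X)\leq2\Bigl(\prod_i(k_i+1)\Bigr)^{1/n}\NW(A)\leq4\NW(A).\qedhere
\]
\end{proof}

The constant $4$ cannot be replaced by any constant smaller than $2$.

\begin{theorem}\label{thm:price-lower}
For every $n\geq2$, there is an instance with identical monotone subadditive valuations and an allocation $X$ such that $\NW(X)=2^{1-2/n}\NW(A)$ for every PROP1 allocation $A$.
\end{theorem}

\begin{proof}
Take $n^2+1$ goods and $v(S)=\lceil|S|/n\rceil$. The threshold is $(n+1)/n>1$, so a PROP1 bundle has at least $n$ goods. In a PROP1 allocation, one agent thus has $n+1$ goods and the others have $n$, and the product of the values is $2$. Let $X$ give $n+1$ goods to each of $n-1$ agents and two goods to the last one. Its product is $2^{n-1}$.
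\end{proof}

\section{Conclusion and open problems}\label{sec:open}

Measured in deterministic value queries, PROP1 is no harder for satiating subadditive goods than for additive goods, and its existence requires no assumption on signs. Several questions remain. Can the factor $\log n$ between Theorems~\ref{thm:lower} and~\ref{thm:signed} be removed? Can randomization beat $n\log m$ value queries? Does a Pareto-optimal PROP1 allocation exist for submodular valuations that take negative values? Finally, what is the exact price of PROP1 for Nash welfare? We suspect that it is $2$, but have proved only the bounds $2$ and $4$.

\begin{thebibliography}{99}\small

\bibitem[Andersen et~al.(2025)]{ACIS25}
M.~J. Andersen, I.~Caragiannis, A.~B. Ipsen, and A.~S{\o}ltoft. Computing approximately proportional allocations of indivisible goods: Beyond additive and monotone valuations. arXiv:2508.12453, 2025.

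\bibitem[Aziz et~al.(2022)]{ACIW22}
H.~Aziz, I.~Caragiannis, A.~Igarashi, and T.~Walsh. Fair allocation of indivisible goods and chores. \emph{Autonomous Agents and Multi-Agent Systems}, 36, 2022.

\bibitem[Babaioff et~al.(2022)]{BEF22}
M.~Babaioff, T.~Ezra, and U.~Feige. On best-of-both-worlds fair-share allocations. In \emph{WINE}, 2022.

\bibitem[Barman and Suzuki(2024)]{BS24}
S.~Barman and M.~Suzuki. Compatibility of fairness and Nash welfare under subadditive valuations. arXiv:2407.12461, 2024.

\bibitem[Barman and Verma(2025)]{BV25}
S.~Barman and P.~Verma. Fair division beyond monotone valuations with applications to equitable graph partitioning. arXiv:2501.14609, 2025.

\bibitem[Bil\`o et~al.(2025)]{BLV25}
V.~Bil\`o, M.~Loebl, and C.~Vinci. Approximately envy-free and equitable allocations of indivisible items for non-monotone valuations. arXiv:2503.05695, 2025.

\bibitem[Bu et~al.(2024)]{BLLST24}
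X.~Bu, Z.~Li, S.~Liu, J.~Song, and B.~Tao. Logarithmic comparison-based query complexity for fair division of indivisible goods. arXiv:2404.18133, 2024.

\bibitem[Caragiannis et~al.(2019)]{CKM19}
I.~Caragiannis, D.~Kurokawa, H.~Moulin, A.~D. Procaccia, N.~Shah, and J.~Wang. The unreasonable fairness of maximum Nash welfare. \emph{ACM Transactions on Economics and Computation}, 7(3), 2019.

\bibitem[Chandramouleeswaran and Nimbhorkar(2026)]{CN26}
H.~Chandramouleeswaran and P.~Nimbhorkar. Approximate envy-freeness and Pareto optimality beyond additivity. arXiv:2607.18220, 2026.

\bibitem[Chaudhury et~al.(2021)]{CKMS21}
B.~R. Chaudhury, T.~Kavitha, K.~Mehlhorn, and A.~Sgouritsa. A little charity guarantees almost envy-freeness. \emph{SIAM Journal on Computing}, 50(4), 2021.

\bibitem[Conitzer et~al.(2017)]{CFS17}
V.~Conitzer, R.~Freeman, and N.~Shah. Fair public decision making. In \emph{EC}, 2017.

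\bibitem[Edmonds and Pruhs(2011)]{EP11}
J.~Edmonds and K.~Pruhs. Cake cutting really is not a piece of cake. \emph{ACM Transactions on Algorithms}, 7(4), 2011.

\bibitem[Even and Paz(1984)]{EP84}
S.~Even and A.~Paz. A note on cake cutting. \emph{Discrete Applied Mathematics}, 7(3), 1984.

\bibitem[Feige(2025)]{F25}
U.~Feige. Low communication protocols for fair allocation of indivisible goods. In \emph{EC}, pages 358--382, 2025.

\bibitem[Feige et~al.(1994)]{FRPU94}
U.~Feige, P.~Raghavan, D.~Peleg, and E.~Upfal. Computing with noisy information. \emph{SIAM Journal on Computing}, 23(5), 1994.

\bibitem[Gao et~al.(1991)]{GGKLS91}
F.~Gao, L.~J. Guibas, D.~G. Kirkpatrick, W.~T. Laaser, and J.~Saxe. Finding extrema with unary predicates. Technical Report 90-39, University of British Columbia, 1991.

\bibitem[Mackenzie and Suzuki(2026)]{MS26}
S.~Mackenzie and M.~Suzuki. When one good is not enough: EF1 and Pareto optimality are not compatible for submodular valuations. arXiv:2607.17811, 2026.

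\bibitem[Oh et~al.(2021)]{OPS21}
H.~Oh, A.~D. Procaccia, and W.~Suksompong. Fairly allocating many goods with few queries. \emph{SIAM Journal on Discrete Mathematics}, 35(2), 2021.

\bibitem[Plaut and Roughgarden(2020)]{PR20}
B.~Plaut and T.~Roughgarden. Communication complexity of discrete fair division. \emph{SIAM Journal on Computing}, 49(1):206--243, 2020.

\bibitem[Steinhaus(1948)]{S48}
H.~Steinhaus. The problem of fair division. \emph{Econometrica}, 16(1), 1948.

\bibitem[Suksompong(2019)]{S19}
W.~Suksompong. Fairly allocating contiguous blocks of indivisible items. \emph{Discrete Applied Mathematics}, 260, 2019.

\bibitem[Yamagata and Sumita(2026)]{YS26}
T.~Yamagata and H.~Sumita. Witness-certified fair division with comparison queries. arXiv:2608.16109, 2026.

\end{thebibliography}
\end{document}
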